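\documentclass{amsart}

\usepackage{amssymb, amsmath, amsfonts, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Prod}{\operatorname{Prod}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[$\Sigma$-pure injectivity and indecomposable decompositions]
{$\Sigma$-pure injectivity and indecomposable decompositions of
direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B. Huisgen-Zimmermann asked whether a module $M$ must be
$\Sigma$-pure injective if all its direct powers are direct sums of
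indecomposable modules. We give a positive answer for all modules
over countable rings under $(V=L)$, and for all modules over all
rings if there is an extendible cardinal. For a countable module over
a countable ring no set theoretic hypothesis is needed, and it is
enough to decompose the single power $M^{\aleph_1}$. The results on
countable rings rest on a factorization theorem: on a tail of a
suitable long product, every homomorphism into a small module factors
through a pure-injective module.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Chase \cite{Ch}, direct sum decompositions of large
direct products have been a source of chain conditions. The basic
result for the powers of one module goes back to Gruson and Jensen
\cite{GJ} and to Huisgen-Zimmermann \cite{ZH}, see
\cite[Theorem 10]{Hu}. It states that each of the following conditions
on a module $M$ is equivalent to the $\Sigma$-pure injectivity of $M$:
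\begin{enumerate}[(a)]
\item there is a cardinal $\kappa$ such that every power $M^I$ is a
direct sum of $\kappa$-generated modules;
\item every power $M^I$ is a direct sum of modules with local
endomorphism rings.
\end{enumerate}
Huisgen-Zimmermann also proved that a \textsl{pure-injective} module
is $\Sigma$-pure injective as soon as all its powers are direct sums
of indecomposable modules. She left open the problem of whether the
hypothesis of pure-injectivity can be removed, see \cite{ZH} and
\cite[Section 4]{Hu}. The difficulty is that an indecomposable module
can be arbitrarily large and need not have any exchange property.

The later results known to us concern other hypotheses. Breaz
\cite{Br} showed under $(V=L)$ that $M$ is $\Sigma$-pure injective
if $\Add(M)\subseteq\Prod(M)$, i.e. if every direct sum of copies of
$M$ is a direct summand of a power of $M$. \v Saroch \cite{Sa}
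obtained this in ZFC when $|M|$ is not $\omega$-measurable.
Kaplansky decompositions of Polish modules are studied in \cite{HPS}.

In this note we attack Huisgen-Zimmermann's problem with the idea of
\cite{Br}, which is to combine Chase's lemma for a chain of
$p$-functors with a counting argument on an index set larger than the
module. In \cite{Br} the counting is done on the direct sum. We do it
on the direct product, where it yields information about
indecomposable direct summands.

Let us call a regular uncountable cardinal $\theta$
\textsl{non-reflecting} if there is a stationary set
$E\subseteq\theta$ of ordinals of cofinality $\omega$ such that
$E\cap\gamma$ is non-stationary in $\gamma$ for every $\gamma<\theta$
of uncountable cofinality. Trivially, $\aleph_1$ is non-reflecting.
Under $(V=L)$ all infinite successor cardinals are non-reflecting, by
a theorem of Jensen \cite{Je}.

\begin{theorem}\label{main}
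Let $M$ be a right module over a countable ring $R$, and let
$\theta>|M|$ be a non-reflecting cardinal. Then $M^\theta$ is a direct
sum of indecomposable modules if and only if $M$ is $\Sigma$-pure
injective.
\end{theorem}

Non-reflecting cardinals disappear above a supercompact cardinal.
Below such a cardinal, however, a short reflection argument works over
every ring.

\begin{theorem}\label{super}
Let $M$ be a right module over an arbitrary ring, and suppose that
there is a supercompact cardinal greater than $|M|$. If all powers of
$M$ are direct sums of indecomposable modules, then $M$ is
$\Sigma$-pure injective.
\end{theorem}

We obtain the following answer to the problem.

\begin{corollary}\label{answer}
Let $M$ be a right $R$-module all of whose powers are direct sums of
indecomposable modules. Then $M$ is $\Sigma$-pure injective in each of
the following cases:
\begin{enumerate}[{\rm (1)}]
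\item $R$ and $M$ are countable;
\item $R$ is countable, $M$ is arbitrary, and $(V=L)$ holds;
\item $R$ and $M$ are arbitrary, and there exists an extendible
cardinal or a proper class of supercompact cardinals.
\end{enumerate}
\end{corollary}

Thus no counterexample can be constructed in ZFC, over any ring,
unless the large cardinals in (3) are inconsistent. We do not know
whether the positive answer for all rings and all modules can be
proved in ZFC alone.

\section{The proofs}

Rings are unital and modules are right modules. A \textsl{finite
matrix functor} is a functor of the form $\Hom_R(F,-)(z)$, with $F$
finitely presented and $z\in F$. These are examples of $p$-functors,
that is, of subfunctors of the forgetful functor which preserve
products. Besides the characterizations (a) and (b), we use the
following known results.

\begin{enumerate}[(F1)]
\item A module $M$ is $\Sigma$-pure injective if and only if every
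descending chain of finite matrix functors becomes stationary on $M$,
\cite[Theorem 6]{Hu}.

\item (Chase's lemma.) If $f:\prod_{n\in\N}U_n\to\bigoplus_{j\in J}X_j$
is a homomorphism and $(P_n)_{n\in\N}$ is a descending chain of
$p$-functors, then there are $n_0\in\N$ and a finite set
$J'\subseteq J$ such that
$$\textstyle f\left(P_{n_0}\left(\prod_{n\geq n_0}U_n\right)\right)
\subseteq\bigoplus_{j\in J'}X_j+
\bigcap_{n\in\N}P_n\left(\bigoplus_{j\in J}X_j\right).$$
This is the countable case of \cite[Theorem 2.1]{Br}; see also
\cite{DZ} and \cite{ZH}.

\item If $H$ is pure-injective, then $\End_R(H)$ is semiregular,
\cite{ZZ1}. In particular, every right ideal of $\End_R(H)$ which is
not contained in the Jacobson radical contains a non-zero idempotent.

\item Pure-injective modules have the exchange property, \cite{ZZ2}.
In particular, if $H$ is a pure-injective direct summand of
$K_1\oplus K_2$, there are decompositions $K_i=K_i'\oplus K_i''$ such
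that $K_1\oplus K_2=H\oplus K_1'\oplus K_2'$.
\end{enumerate}

We call a homomorphism \textsl{negligible} if it factors through a
pure-injective module, and we write $f\equiv g$ if $f-g$ is
negligible. Pure-injective modules are closed under products and
direct summands. Therefore the negligible homomorphisms form an ideal,
a homomorphism into a product is negligible if all its components are,
and an idempotent is negligible exactly when its image is
pure-injective.

If $U=\prod_{\gamma<\theta}U_\gamma$ and $A\subseteq\theta$, then
$\pi_A\in\End_R(U)$ denotes the projection onto
$\prod_{\gamma\in A}U_\gamma$. We use the abbreviations
$\pi_{<\delta}$ and $\pi_{\geq\delta}$ in the obvious sense. The
\textsl{support} of a homomorphism $u:F\to U$ is the set of those
$\gamma$ for which $\pi_{\{\gamma\}}u\neq0$.

Our main tool is the following factorization theorem. It puts no
restriction on the factors $U_\gamma$.

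\begin{theorem}\label{tail}
Let $R$ be a countable ring, $\theta$ a non-reflecting cardinal, and
$Y$ a module with $|Y|<\theta$. For every homomorphism
$f:\prod_{\gamma<\theta}U_\gamma\to Y$ there is $\gamma_0<\theta$ such
that the restriction of $f$ to $\prod_{\gamma\geq\gamma_0}U_\gamma$
factors through a pure-injective module.
\end{theorem}

For the proof, fix a stationary set $E\subseteq\theta$ as in the
definition of a non-reflecting cardinal. For every $\xi\in E$ fix a
ladder, i.e. a strictly increasing sequence $(\eta_\xi(n))_{n\in\N}$
which is cofinal in $\xi$. The next lemma is standard in the theory of
almost free modules, cf. \cite{EM} and \cite[Section 3]{BS}. We
include the argument.

\begin{lemma}\label{ladder}
For every $\gamma<\theta$ there is a function
$g_\gamma:E\cap\gamma\to\N$ such that the sets
$\{\eta_\xi(n)\mid n\geq g_\gamma(\xi)\}$, $\xi\in E\cap\gamma$, are
pairwise disjoint.
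\end{lemma}

\begin{proof}
We show by induction on $\gamma$ that, for every $\beta<\gamma$, the
ladders $\eta_\xi$ with $\xi\in E\cap(\beta,\gamma]$ have pairwise
disjoint final segments contained in the open interval
$(\beta,\gamma)$. The successor step is trivial, since $E$ consists of
limit ordinals.

If $\gamma$ is a limit ordinal, choose a strictly increasing
continuous sequence $(\beta_i)_{i<\cf\gamma}$, cofinal in $\gamma$,
with $\beta_0=\beta$. If $\cf\gamma>\omega$, we arrange that
$\beta_i\notin E$ for $i>0$. If $\gamma\in E$, we arrange that
$\beta_1,\beta_2,\dots$ is a final segment of $\eta_\gamma$. In all
cases, every $\xi\in E\cap(\beta,\gamma)$ lies in some interval
$(\beta_i,\beta_{i+1}]$, and we apply the induction hypothesis to each
of these intervals. The resulting final segments lie in the open
intervals $(\beta_i,\beta_{i+1})$. So they are pairwise disjoint and,
when $\gamma\in E$, they also miss the chosen final segment of
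$\eta_\gamma$.
\end{proof}

\begin{proof}[The proof for Theorem \ref{tail}]
Put $U=\prod_{\gamma<\theta}U_\gamma$. For a finitely presented module
$F$ and $\gamma<\theta$, let $B_\gamma(F)\subseteq\Hom_R(F,Y)$ be the
set of all $fu$, where the support of $u:F\to U$ is a bounded subset
of $[\gamma,\theta)$. These sets decrease with $\gamma$. Since
$\theta$ is regular and $|\Hom_R(F,Y)|<\theta$, they are eventually
constant. There are only countably many finitely presented modules up
to isomorphism, so there is $\gamma_0<\theta$ such that
\begin{equation}\label{stable}
B_\gamma(F)=B_{\gamma_0}(F)\quad\text{for all $\gamma\geq\gamma_0$ and
all finitely presented $F$.}
\end{equation}
Let $U'=\prod_{\gamma\geq\gamma_0}U_\gamma$ and
$T(F)=\{fu\mid u\in\Hom_R(F,U')\}$. Then $T$ is an additive subfunctor
of $\Hom_R(-,Y)$ on the category of finitely presented modules.

\smallskip
\textsl{Step 1. If $F_n$ is finitely presented and $t_n\in T(F_n)$ for
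all $n\in\N$, then there are $u_n:F_n\to U'$ with $fu_n=t_n$ such that
every $\gamma<\theta$ lies in the support of only finitely many
$u_n$.}

Choose any $v_n:F_n\to U'$ with $fv_n=t_n$. Let $g_\gamma$ be as in
Lemma \ref{ladder}. For $\xi\in E$ and $n\in\N$ put
$$A(\xi,n)=\{\gamma\mid \xi<\gamma<\theta,\ g_\gamma(\xi)\leq n\},
\qquad c_n(\xi)=f\pi_{A(\xi,n)}v_n\in\Hom_R(F_n,Y).$$
Let $E_n$ be the set of those $\xi\in E$ for which the pair
$(\eta_\xi(n),c_n(\xi))$ differs from $(\eta_\zeta(n),c_n(\zeta))$ for
all $\zeta\in E\setminus\{\xi\}$. On $E_n$, the regressive function
$\xi\mapsto\eta_\xi(n)$ has fibres of cardinality at most
$|\Hom_R(F_n,Y)|<\theta$. By Fodor's lemma, $E_n$ is not stationary.
Hence we can pick $\xi\in E\setminus\bigcup_nE_n$, and then
$\xi_n\in E\setminus\{\xi\}$ such that
$$\eta_{\xi_n}(n)=\eta_\xi(n)\quad\text{and}\quad
c_n(\xi_n)=c_n(\xi)\qquad(n\in\N).$$
By the second equality, the homomorphism
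$$v_n'=v_n-\pi_{A(\xi,n)}v_n+\pi_{A(\xi_n,n)}v_n:F_n\to U'$$
satisfies $fv_n'=t_n$.

Fix $\delta<\theta$ greater than $\gamma_0$, $\xi$ and all $\xi_n$.
Let $\gamma\geq\delta$ and $n\geq g_\gamma(\xi)$. Then
$\gamma\in A(\xi,n)$. As $\eta_{\xi_n}(n)=\eta_\xi(n)$, the
disjointness in Lemma \ref{ladder} forces $g_\gamma(\xi_n)>n$, so
$\gamma\notin A(\xi_n,n)$. It follows that $\gamma$ is not in the
support of $v_n'$. Thus every $\gamma\geq\delta$ lies in the support
of only finitely many $v_n'$.

It remains to treat the coordinates below $\delta$. We have
$f\pi_{<\delta}v_n'\in B_{\gamma_0}(F_n)$. Using \eqref{stable}, we
choose recursively $w_n:F_n\to U'$ with bounded, pairwise disjoint
supports, such that $fw_n=f\pi_{<\delta}v_n'$. The homomorphisms
$u_n=w_n+\pi_{\geq\delta}v_n'$ are as required.

\smallskip
Call a homomorphism $h:Z\to Y$ \textsl{admissible} if $ha\in T(F)$ for
every $a:F\to Z$ with $F$ finitely presented.

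\smallskip
\textsl{Step 2. If $Z$ is a pure submodule of $Z'$ and $Z'/Z$ is
countable, then every admissible $h:Z\to Y$ extends to an admissible
$h':Z'\to Y$.}

Write $Z'/Z$ as the direct limit of a sequence $d_n:F_n\to F_{n+1}$ of
finitely presented modules, and let $d_{mn}:F_n\to F_m$, $m\geq n$, be
the transition maps. By purity, the canonical maps $F_n\to Z'/Z$ lift
to maps $a_n:F_n\to Z'$. Then $b_n=a_n-a_{n+1}d_n$ takes values in
$Z$. The maps $(z,x)\mapsto z+a_n(x)$ identify $Z'$ with the direct
limit of the sequence
$$Z\oplus F_n\to Z\oplus F_{n+1},\qquad
(z,x)\mapsto(z+b_n(x),d_n(x)),$$
since they induce the identity on $Z$ and an isomorphism modulo $Z$.

Apply Step 1 to $t_n=hb_n$. The sum
$s_n=\sum_{m\geq n}u_md_{mn}$ is finite in each coordinate, so it
defines a homomorphism $s_n:F_n\to U'$. From $s_n=u_n+s_{n+1}d_n$ we
get
$$fs_n=hb_n+fs_{n+1}d_n.$$
This says that the maps $Z\oplus F_n\to Y$,
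$(z,x)\mapsto h(z)+fs_n(x)$, are compatible with the above sequence.
Hence they induce an extension $h':Z'\to Y$ of $h$. Each of these maps
is admissible, and every homomorphism from a finitely presented module
to $Z'$ factors through some $Z\oplus F_n$. Therefore $h'$ is
admissible.

\smallskip
\textsl{Step 3. The factorization.}
Embed $U'$ as a pure submodule in a pure-injective module $H$. Over a
countable ring, every element of a module lies in a countable pure
submodule. Applying this to successive quotients of $H$, we write $H$
as the union of a continuous chain of pure submodules $Z_\alpha$, with
$Z_0=U'$ and all $Z_{\alpha+1}/Z_\alpha$ countable. The restriction
$f|_{U'}$ is admissible, and we extend it along this chain. At
successor stages we use Step 2. At a limit stage $\alpha$ we take the
union, which is admissible because every homomorphism from a finitely
presented module to $Z_\alpha$ has its image in some $Z_\beta$,
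$\beta<\alpha$. In the end $f|_{U'}$ is extended to $H$.
\end{proof}

The next lemma holds over every ring. Part (1) is proved by an
Eilenberg swindle, a variant of the one used by Freyd \cite{Fr} to
split idempotents.

\begin{lemma}\label{idem}
Let $X$ be an indecomposable module.
\begin{enumerate}[{\rm (1)}]
\item If $x\in\End_R(X)$ and $x^2\equiv x$, then $x\equiv0$ or
$x\equiv1$.
\item Suppose that $X$ is not pure-injective. If $d:N\to X$ is
negligible and $c:X\to N$ is arbitrary, then $cd$ lies in the Jacobson
radical of $\End_R(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W=X^\N$, and let $y\in\End_R(W)$ act as $x$ in every
coordinate. Then $y^2\equiv y$. Let $\sigma$ and $\sigma'$ be the
right and the left shift of $W$. They commute with $y$, and
$\sigma'\sigma=1$, $\sigma\sigma'=1-\pi_{\{0\}}$. For
$$\psi=(1-y)+y\sigma,\qquad \psi'=(1-y)+y\sigma'$$
we obtain $\psi'\psi\equiv1$ and $1-\psi\psi'\equiv y\pi_{\{0\}}$.

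Write $1-\psi'\psi=\beta\alpha$, where $\alpha:W\to H$, $\beta:H\to W$
and $H$ is pure-injective. Then $(\psi',\beta)$ is a left inverse of
$\binom{\psi}{\alpha}:W\to W\oplus H$, so
$$\varepsilon=1-\tbinom{\psi}{\alpha}(\psi',\beta)$$
is an idempotent endomorphism of $W\oplus H$. All its matrix entries
which involve $H$ are negligible. Hence $\varepsilon\equiv ixp$, where
$i:X\to W\oplus H$ and $p:W\oplus H\to X$ are the inclusion and the
projection for the coordinate $0$ of $W$.

Let $K$ be the image of $\varepsilon$, and write $\varepsilon=kq$ with
$qk=1_K$. The maps $a=pk:K\to X$ and $b=qi:X\to K$ satisfy
$$ab=p\varepsilon i\equiv x,\qquad
ba=q\varepsilon\,ip\,\varepsilon k\equiv qix^2pk\equiv
q\varepsilon k=1_K.$$
Now write $1_K-ba=\beta'\alpha'$, where $\alpha':K\to H'$,
$\beta':H'\to K$ and $H'$ is pure-injective. As before,
$\varepsilon'=\binom{a}{\alpha'}(b,\beta')$ is an idempotent
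endomorphism of $X\oplus H'$. Its component $X\to X$ is $ab\equiv x$.

Let $K_1$ and $K_2$ be the images of $\varepsilon'$ and
$1-\varepsilon'$. By (F4) we have $K_i=K_i'\oplus K_i''$ with
$X\oplus H'=H'\oplus K_1'\oplus K_2'$. Thus $X\cong K_1'\oplus K_2'$
and $H'\cong K_1''\oplus K_2''$. Since $X$ is indecomposable, one of
the $K_i'$ is zero, and the corresponding $K_i$ is pure-injective. So
$\varepsilon'$ or $1-\varepsilon'$ is negligible, and it follows that
$x$ or $1-x$ is negligible.

(2) Write $d=\beta\alpha$, where $\alpha:N\to H$, $\beta:H\to X$ and
$H$ is pure-injective. Let $r\in\End_R(N)$. The endomorphism
$t=\alpha rc\beta$ of $H$ factors through $X$, and so does every
idempotent in $t\End_R(H)$. The image of such an idempotent is
isomorphic to a pure-injective direct summand of $X$, hence it is
zero. By (F3), $t$ lies in the Jacobson radical of $\End_R(H)$. Thus
$1-(\alpha r)(c\beta)$ is invertible, and therefore so is
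$1-(c\beta)(\alpha r)=1-cdr$.
\end{proof}

We can now describe the indecomposable direct summands of $M^\theta$.

\begin{proposition}\label{summands}
Let $M$ be a module over a countable ring, and let $\theta>|M|$ be a
non-reflecting cardinal. Let $e$ be an idempotent endomorphism of
$M^\theta$ whose image $X$ is indecomposable and not pure-injective.
Then there is $\delta<\theta$ such that $e\pi_{\geq\delta}$ is
negligible and $X$ is isomorphic to a direct summand of $M^\delta$.
\end{proposition}

\begin{proof}
By Theorem \ref{tail}, for every $\gamma<\theta$ there is
$h(\gamma)<\theta$ such that $\pi_{\{\gamma\}}e\pi_{\geq h(\gamma)}$
is negligible. Since $\theta$ is regular and uncountable, the set
$$C=\{\delta<\theta\mid h(\gamma)<\delta\text{ for all }\gamma<\delta\}$$
is unbounded. For $\delta\in C$ all components of
$\pi_{<\delta}e\pi_{\geq\delta}$ are negligible, so
\begin{equation}\label{triangular}
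\pi_{<\delta}\,e\,\pi_{\geq\delta}\equiv0.
\end{equation}
We identify $\End_R(X)$ with $e\End_R(M^\theta)e$ and put
$x_\delta=e\pi_{<\delta}e$. By \eqref{triangular},
$$x_\delta-x_\delta^2=x_\delta(e-x_\delta)
=e\,\pi_{<\delta}\,e\,\pi_{\geq\delta}\,e\equiv0.$$
Lemma \ref{idem}(1) shows that $x_\delta\equiv0$ or $x_\delta\equiv e$
for every $\delta\in C$.

Suppose that $x_\delta\equiv0$ for all $\delta\in C$. Then
$$\pi_{<\delta}e=\pi_{<\delta}x_\delta+
\pi_{<\delta}e\pi_{\geq\delta}e\equiv0\qquad(\delta\in C).$$
As $C$ is unbounded, all components of $e$ are negligible. Hence $e$
is negligible and $X$ is pure-injective, a contradiction.

So $x_\delta\equiv e$ for some $\delta\in C$, and \eqref{triangular}
gives
$e\pi_{\geq\delta}\equiv e\pi_{<\delta}e\pi_{\geq\delta}\equiv0$.
Moreover, $e-x_\delta$ lies in the Jacobson radical of $\End_R(X)$ by
Lemma \ref{idem}(2). Thus $x_\delta$ is an automorphism of $X$ which
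factors through $M^\delta$.
\end{proof}

\begin{remark}
Some hypothesis on $\theta$ is necessary in Theorem \ref{tail}. If
$\theta$ is measurable, the limit along a non-principal
$\theta$-complete ultrafilter is a homomorphism $\Z^\theta\to\Z$ which
is non-zero on every tail, whereas all negligible homomorphisms into
$\Z$ are zero. The countability of $R$ and the stationary set $E$
enter the proof of Theorem \ref{main} only through Theorem \ref{tail}.
\end{remark}

\begin{proof}[The proof for Theorem \ref{main}]
If $M$ is $\Sigma$-pure injective, then $M^\theta$ has the required
decomposition by (b).

Conversely, let $M^\theta=\bigoplus_{j\in J}X_j$ with all $X_j$
indecomposable, and let $e_j$ be the corresponding idempotents.
Suppose that $M$ is not $\Sigma$-pure injective. By (F1) there is a
descending chain $(P_n)_{n\in\N}$ of finite matrix functors which does
not become stationary on $M$. Put $P_\infty=\bigcap_nP_n$.

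Partition $\theta$ into unbounded sets $S_n$, $n\in\N$, and apply (F2)
to the identity map $\prod_nM^{S_n}\to\bigoplus_jX_j$. We obtain
$n_0\in\N$, a finite set $J'\subseteq J$ and an unbounded set
$S=\bigcup_{n\geq n_0}S_n$ such that
$P_{n_0}(M^S)\subseteq\bigoplus_{j\in J'}X_j+P_\infty(M^\theta)$. For
$e'=\sum_{j\in J'}e_j$ this gives
\begin{equation}\label{chase}
(1-e')\left(P_{n_0}(M^S)\right)\subseteq P_\infty(M^\theta).
\end{equation}
Consider the additive functor $Q=P_{n_0}/P_\infty$. By the choice of
the chain, $Q(M)\neq0$.

Let $J_1$ be the set of those $j\in J'$ for which $X_j$ is not
pure-injective, and let $H=\bigoplus_{j\in J'\setminus J_1}X_j$. Since
$J_1$ is finite, Proposition \ref{summands} provides $\delta<\theta$
such that $e_j\pi_{\geq\delta}$ is negligible for all $j\in J_1$. Put
$N=M^{S\setminus\delta}$, and let $\iota:N\to M^\theta$ and
$\pi:M^\theta\to N$ be the inclusion and the projection. For
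$j\in J_1$, the map $N\to X_j$ induced by $e_j\iota$ is negligible. By
Lemma \ref{idem}(2),
$$\textstyle\rho=\sum_{j\in J_1}\pi e_j\iota$$
lies in the Jacobson radical of $\End_R(N)$, so $1-\rho$ is
invertible.

By \eqref{chase} we have $Q(\pi e'\iota)=1$. Hence
$Q(1-\rho)=Q(\pi e'\iota-\rho)$, and $\pi e'\iota-\rho$ factors
through $H$. Composing with $(1-\rho)^{-1}$, we find $a:N\to H$ and
$b:H\to N$ such that $Q(ba)=1_{Q(N)}$.

For $\gamma\in S\setminus\delta$, let $p_\gamma\in\End_R(N)$ be the
projection onto the coordinate $\gamma$. The endomorphisms
$\varepsilon_\gamma=Q(ap_\gamma b)$ of $Q(H)$ are pairwise orthogonal
idempotents. They are non-zero, because
$Q(b)\varepsilon_\gamma Q(a)=Q(p_\gamma)$ and $Q(M)\neq0$. So the
image of the ring homomorphism $\End_R(H)\to\End_\Z(Q(H))$ contains
infinitely many non-zero orthogonal idempotents.

On the other hand, $H$ is a finite direct sum of indecomposable
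pure-injective modules, and these have local endomorphism rings by
(F3). Therefore $\End_R(H)$ and all its factor rings are semiperfect.
A semiperfect ring has no infinite family of non-zero orthogonal
idempotents, so we have reached a contradiction.
\end{proof}

For arbitrary rings we bound the size of the indecomposable summands
by means of an elementary embedding. We refer to \cite{Ka} for large
cardinals.

\begin{proof}[The proof for Theorem \ref{super}]
Let $\kappa>|M|$ be supercompact. After factoring out the annihilator
of $M$, we may assume that $|R|<\kappa$, and then that $R$ and $M$
belong to $V_\kappa$. By (a), it is enough to prove that every
indecomposable direct summand $X$ of a power $M^\lambda$ has
cardinality less than $\kappa$. Let $e:M^\lambda\to X$ be a
retraction.

Put $\mu=\kappa+\lambda+|M^\lambda|$. There is an elementary embedding
$j$ of the universe into a transitive class $\mathcal N$ closed under
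$\mu$-sequences, with critical point $\kappa$ and $j(\kappa)>\mu$. It
fixes $R$, $M$ and all their elements. In $\mathcal N$, the module
$j(X)$ is an indecomposable submodule of the $j(\lambda)$-th power of
$M$. By the closure of $\mathcal N$, the modules $M^\lambda$ and $X$
and the maps $e$, $j|_\lambda$ and $j|_X$ belong to $\mathcal N$.
Hence $\mathcal N$ contains the $R$-homomorphisms
$$j|_X:X\to j(X)\qquad\text{and}\qquad r:j(X)\to X,\quad
r(y)=e\left((y_{j(\gamma)})_{\gamma<\lambda}\right).$$
For $x\in X$ and $\gamma<\lambda$ we have
$j(x)_{j(\gamma)}=j(x_\gamma)=x_\gamma$, so $r(j(x))=x$. Thus, in
$\mathcal N$, the map $j|_X$ is a split monomorphism from a non-zero
module into an indecomposable one, and therefore it is bijective. As
$\mathcal N$ contains a surjection $\mu\to X$, it satisfies
$|j(X)|\leq\mu<j(\kappa)$. By elementarity, $|X|<\kappa$.
\end{proof}

\begin{proof}[The proof for Corollary \ref{answer}]
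For (1) apply Theorem \ref{main} with $\theta=\aleph_1$, and for (2)
with $\theta=(|M|+\aleph_0)^+$. If there is a proper class of
supercompact cardinals, (3) follows from Theorem \ref{super}.

Suppose that $\kappa$ is extendible. Then $\kappa$ is supercompact,
and $V_\kappa$ is a $\Sigma_3$-elementary substructure of the
universe, \cite[Section 23]{Ka}. A pair $(R,M)$ is a counterexample to
our assertion if and only if it is a counterexample in $V_\alpha$ for
every limit ordinal $\alpha>\omega$ with $R,M\in V_\alpha$. This is a
$\Pi_2$ property, so the existence of a counterexample is a $\Sigma_3$
statement. If a counterexample existed, there would thus be one in
$V_\kappa$, contrary to Theorem \ref{super}.
\end{proof}

We end with the case of abelian groups, where indecomposable objects
of arbitrarily large cardinality exist. Recall that the $\Sigma$-pure
injective abelian groups are the direct sums of a divisible group and
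a bounded group. Theorem \ref{main} and Proposition \ref{summands}
give the following.

\begin{corollary}
Let $G$ be an abelian group of infinite cardinality $\lambda$. Suppose
that $\lambda=\aleph_0$ or that $(V=L)$ holds.
\begin{enumerate}[{\rm (1)}]
\item Every indecomposable direct summand of $G^{\lambda^+}$ is
algebraically compact or isomorphic to a direct summand of
$G^\lambda$.
\item The group $G^{\lambda^+}$ is a direct sum of indecomposable
groups if and only if $G$ is the direct sum of a divisible group and a
bounded group.
\end{enumerate}
\end{corollary}

\end{document}
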